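\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{nota}[theorem]{Notation}

\newcommand{\K}{\mathbf{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lea}{\leq_{\K}}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Aut}{Aut}

\title{The Hanf numbers of non-elementary classes of modules}
\author{Claude}
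\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Morley and Shelah, an abstract elementary class $\K$ with a model of cardinality $\beth_{(2^{\LS(\K)})^+}$ has arbitrarily large models. Baldwin and Shelah showed that it may still have maximal models all the way up to the first measurable cardinal. We determine in ZFC what happens for classes of modules, over any ring and with no closure assumptions on the class.

\begin{theorem*}
Let $\K$ be an AEC of modules and $\kappa=\LS(\K)$.
\begin{itemize}
\item If $\K$ is ordered by purity or has amalgamation, then every model of cardinality greater than $2^{2^\kappa}$ has arbitrarily large extensions.
\item In general, every model of cardinality at least $\beth_{(2^\kappa)^+}$ has arbitrarily large extensions.
\item These bounds are optimal for every $\kappa$, even for the existence of arbitrarily large models.
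\end{itemize}
\end{theorem*}

The reason is algebraic: every model $N$ has a submodule $M$ of bounded size such that all the modules $N\oplus (N/M)^{(I)}$ are in the class.

We apply this to prove Morley's categoricity theorem, with the optimal threshold, for all AECs of modules with pure embeddings. If such a class has arbitrarily large models and is categorical in some $\lambda>\kappa$, then it is categorical in every $\nu\geq\min\{\lambda,(2^{2^\kappa})^+\}$. The model of cardinality $\nu$ is $F\oplus P^{(\nu)}$ for two fixed modules $F$ and $P$.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 03C48. Secondary: 03C35, 03C60, 03C75, 16D70, 20K20.}}

\tableofcontents

\section{Introduction}

Abstract elementary classes (AECs) are Shelah's framework \cite{sh88} for doing model theory without the compactness theorem. An \emph{AEC of modules} is an AEC $\K=(K,\lea)$ whose members are left modules over a fixed ring. The most studied case is the one where $\lea$ is the pure submodule relation $\leq_p$.

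How much of the first-order model theory of modules holds in this generality? Starting from the theorem of Fisher and Baur that modules are stable (see \cite[3.1]{prest}), Mazari-Armida \cite{maz} showed that many classes $(K,\leq_p)$ are stable and have universal models. His results rest on closure properties of $K$. Closure under direct sums, in particular, is what supplies extensions of a given model. Some assumption is needed for stability, as Paolini and Shelah \cite{pash} found unstable AECs of abelian groups with pure embeddings (see also \cite{hmw}).

This leaves the problem of what is true of \emph{every} AEC of modules, beginning with the upward L\"owenheim--Skolem theorem. For arbitrary AECs little of that theorem remains. The Hanf number for the existence of arbitrarily large models is $\beth_{(2^{\LS(\K)})^+}$ \cite{morley, sh88}. For extending a given model the situation is much worse: Baldwin and Shelah \cite{bash} constructed a class with countable L\"owenheim--Skolem number that has maximal models cofinally below the first measurable cardinal, and arbitrarily large ones if there is no measurable cardinal. A survey of these Hanf numbers is \cite{babo}.

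\begin{question}\label{mainq}
Let $\K$ be an AEC of modules. How large does a model have to be in order to have arbitrarily large extensions? From which cardinal on does categoricity transfer?
\end{question}

We give the exact answer to the first question, and the exact answer to the second one for classes with pure embeddings. We write $\beth_2(\kappa)$ for $2^{2^\kappa}$.

Firstly, we show that a form of closure under direct sums holds automatically.

\textbf{Theorem \ref{uls}.} \textit{Let $\K$ be an AEC of modules and $\kappa=\LS(\K)$. There is a cardinal $\theta<\beth_{(2^\kappa)^+}$ such that every $N\in K$ has a pure submodule $M$ with $\|M\|\leq\theta$ and
\[N\lea N\oplus (N/M)^{(I)}\quad\text{for every set } I.\]
If $\K=(K,\leq_p)$, one can take $\theta=\beth_2(\kappa)$.}

So no AEC of modules has arbitrarily large maximal models. The same method shows that a class with amalgamation, however it is ordered, has no maximal models above $\beth_2(\kappa)$ (Theorem \ref{amal}).

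Secondly, we construct classes showing that none of these bounds can be lowered.

\textbf{Theorem \ref{hanf}.} \textit{Among AECs of modules with L\"owenheim--Skolem number $\kappa$, the Hanf number for existence and the Hanf number for extension are both equal to:
\begin{enumerate}
\item $\beth_2(\kappa)^+$ for the classes with pure embeddings;
\item $\beth_2(\kappa)^+$ for the classes with amalgamation;
\item $\beth_{(2^\kappa)^+}$ for all classes.
\end{enumerate}
For $\kappa=\aleph_0$, (1) and (3) remain true for classes of torsion-free abelian groups.}

Finally, we use Theorem \ref{uls} to describe the categorical classes with pure embeddings.

\textbf{Theorem \ref{cat}.} \textit{Let $\K=(K,\leq_p)$ be an AEC of modules with arbitrarily large models and $\kappa=\LS(\K)$. If $\K$ is categorical in some $\lambda>\kappa$, then $\K$ is categorical in every $\nu\geq\min\{\lambda,\beth_2(\kappa)^+\}$. Moreover, there are modules $F,P$ of cardinality $\kappa$ such that, for each such $\nu$, the model of cardinality $\nu$ is $F\oplus P^{(\nu)}$.}

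In particular, categoricity in one cardinal above $\beth_2(\kappa)$ is equivalent to categoricity in all of them, and $\beth_2(\kappa)$ is again optimal (Example \ref{sharp}). Categoricity transfer was obtained for several concrete classes of modules in \cite{mazcat}, for deconstructible classes in \cite{satr}, and was studied for the classes $\Add(M)$ in \cite{zhang}. All of these are closed under direct sums. For arbitrary AECs, the recent preprint \cite{oai1} proves that some threshold for categoricity transfer exists, while \cite{oai2} shows under CH that $\beth_{(2^{\LS(\K)})^+}$ is too small. Upward transfer from an arbitrary $\lambda>\LS(\K)$ also fails in general \cite{hash}. We do not use any of these results.

The closest earlier work in method is Shelah's quantifier elimination for infinitary logics on modules \cite{sh977}. From it we take the idea of counting the subgroups defined by infinitary $pp$-formulas of a given depth and naming boundedly many parameters. Our key step, Lemma \ref{key}, is an infinitary counterpart of Sabbagh's theorem that $N$ and $M\oplus N/M$ are elementarily equivalent if $M\leq_p N$ (see \cite[Chapter 2]{prest}). The link between AECs and infinitary equivalence is due to Kueker \cite{kueker} and to Shelah and Villaveces \cite{shvi}. The effect of first-order stability on Hanf numbers for omitting types was studied by Hrushovski and Shelah \cite{hrsh}.

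There are four more sections. Section 2 collects the background. Section 3 deals with classes with large models and proves the upper bounds. Section 4 constructs classes without large models and proves the lower bounds. Section 5 deals with categorical classes.

\section{Preliminaries}

Rings are associative with unity and modules are left modules. Throughout, $R$ is a ring and $\kappa\geq |R|+\aleph_0$ is a cardinal. When an AEC $\K$ is under discussion, $\kappa=\LS(\K)$. A set or a module is \emph{small} if it has cardinality at most $\kappa$, and a \emph{tuple} is a sequence of length less than $\kappa^+$. As usual, $\beth_0(\kappa)=\kappa$, $\beth_{\alpha+1}(\kappa)=2^{\beth_\alpha(\kappa)}$, suprema are taken at limits, and $\beth_\alpha=\beth_\alpha(\aleph_0)$.

\subsection{Abstract elementary classes}
Our reference is \cite[\S 4]{baldwin}. An AEC of $R$-modules $\K=(K,\lea)$ consists of a class $K$ of $R$-modules and a partial order $\lea$ on $K$ refining the submodule relation, both closed under isomorphisms, with the following properties.
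\begin{itemize}
\item (Coherence) If $M_0\subseteq M_1$ and $M_0,M_1\lea N$, then $M_0\lea M_1$.
\item (Directed unions) The union $M$ of a $\lea$-directed system $\{M_i\}_i$ is in $K$ and $M_i\lea M$ for all $i$. If $M_i\lea N$ for all $i$, then $M\lea N$.
\item (L\"owenheim--Skolem) There is a cardinal $\kappa\geq|R|+\aleph_0$ such that each subset $X$ of a model $N\in K$ is contained in some $M\lea N$ with $\|M\|\leq |X|+\kappa$. The least one is $\LS(\K)$.
\end{itemize}
Here $\|M\|$ is the cardinality of $M$. If $M\lea N$, we call $M$ a \emph{strong submodel} of $N$ and $N$ an \emph{extension} of $M$. A model is \emph{maximal} if it has no proper extension. $\K$ has \emph{amalgamation} if every span of $\K$-embeddings can be completed to a commutative square of $\K$-embeddings. It is \emph{categorical in} $\lambda$ if it has exactly one model of cardinality $\lambda$ up to isomorphism.

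\begin{defin}
The \emph{Hanf number for existence} of a family of AECs is the least cardinal $h$ such that each class in the family with a model of cardinality at least $h$ has arbitrarily large models. The \emph{Hanf number for extension} is the least $h$ such that, in each class in the family, every model of cardinality at least $h$ has arbitrarily large extensions.
\end{defin}

The first number is clearly at most the second.

The letter $\A$ always denotes an elementary submodel of $(H(\chi),\in)$, for a large enough regular $\chi$, such that $R\in\A$ and $\kappa+1\subseteq\A$. Every small set which is an element of $\A$ is then a subset of $\A$. When we say that $\A$ \emph{contains the model} $N\in K$, we mean that both $N$ and its set of small strong submodels are elements of $\A$. The next properties are standard. See \cite{cox} for the use of elementary submodels in module theory.

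\begin{fact}\label{trace}\
\begin{enumerate}
\item If $N,N'\in\A$ are modules, then $N\cap\A\leq_p N$ and $(N\oplus N')\cap\A=(N\cap\A)\oplus(N'\cap\A)$. If $M\in\A$ is a submodule of $N$, the quotient map sends $N\cap\A$ onto $(N/M)\cap\A$.
\item If $\A$ contains the model $N\in K$, then $N\cap\A\lea N$. Indeed, $N\cap\A$ is the directed union of those small strong submodels of $N$ which are elements of $\A$.
\item If $\mu\geq\kappa$, then any $2^\mu$ given sets are elements of some $\A$ of cardinality $2^\mu$ which is \emph{$\mu$-closed}, i.e., every subset of $\A$ of cardinality at most $\mu$ is an element of $\A$.
\end{enumerate}
\end{fact}

\begin{remark}\label{weaker}
Suppose that $\K$ is an AEC in which every pure inclusion between models is strong, as happens for classes with all embeddings or with RD-embeddings. By Fact \ref{trace}, $(K,\leq_p)$ is an AEC with L\"owenheim--Skolem number at most $\LS(\K)$. Hence our results for pure embeddings apply to these classes too.
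\end{remark}

\subsection{Module theory}
A \emph{$pp$-formula} asserts that a finite system of linear equations is solvable. It defines a subgroup of a power of each module, is preserved by homomorphisms, and holds of a tuple in a direct sum exactly when it holds of each component. We write $\pp(\bar a/X,N)$ for the set of $pp$-formulas with parameters from $X$ that $\bar a$ satisfies in $N$. A submodule $M$ of $N$ is \emph{pure} if tuples from $M$ satisfy the same $pp$-formulas in $M$ and in $N$. We write $P^{(I)}$ for the direct sum of $I$ copies of $P$, and $\Add(P)$ for the class of modules isomorphic to a direct summand of some $P^{(I)}$.

\begin{fact}\label{alg}\
\begin{enumerate}
\item \textup{(\cite[\S 2.1]{prest09})} If $M\leq_p N$, every solution of a $pp$-formula in $N/M$ lifts to a solution in $N$.
\item \textup{(Kaplansky--Walker, \cite[26.1]{anfu})} A direct summand of a direct sum of small modules is a direct sum of small modules.
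\item \textup{(Eilenberg swindle)} If $Q\cong Q^{(\aleph_0)}$ and $C$ is isomorphic to a summand of $Q$, then $C\oplus Q\cong Q$. If $Q$ is also isomorphic to a summand of $C$, then $C\cong Q$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{sums}\
\begin{enumerate}
\item If $A,A',C,C'$ are small, $\lambda>\kappa$ and $A\oplus C^{(\lambda)}\cong A'\oplus C'^{(\lambda)}$, then $A\oplus C^{(\kappa)}\cong A'\oplus C'^{(\kappa)}$ and $C^{(\kappa)}\cong C'^{(\kappa)}$.
\item If $F$ is small and $F\oplus D\cong\bigoplus_{j\in J}Y_j$, then there is a small $J_0\subseteq J$ such that $\bigoplus_{j\notin J_0}Y_j$ is isomorphic to a summand of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f$ be an isomorphism. Closing off under $f$ and $f^{-1}$ in $\omega$ steps, each small subset of $\lambda$ is contained in a small $J$ with $f[A\oplus C^{(J)}]=A'\oplus C'^{(J)}$. Pick two such sets $J\subseteq J'$ with $|J|=|J'\setminus J|=\kappa$. The set $J$ gives the first isomorphism, and the quotient of the $J'$-part by the $J$-part gives the second.

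(2) The image of $F$ lies in $\bigoplus_{j\in J_0}Y_j$ for some small $J_0$. Take the quotient by this image.
\end{proof}

\subsection{Back-and-forth relations}

\begin{defin}
Let $\bar a$ and $\bar b$ be tuples of the same length from modules $A$ and $B$. By recursion on the ordinal $\alpha$, we set $(A,\bar a)\equiv_\alpha(B,\bar b)$ if:
\begin{enumerate}
\item $\pp(\bar a/\emptyset,A)=\pp(\bar b/\emptyset,B)$, and
\item for all $\beta<\alpha$ and all tuples $\bar c$ from $A$ there is $\bar d$ from $B$ with $(A,\bar a\bar c)\equiv_\beta(B,\bar b\bar d)$, and likewise with the roles of $A$ and $B$ exchanged.
\end{enumerate}
For empty tuples we write $A\equiv_\alpha B$. We write $A\preceq_\alpha B$ if $A$ is a submodule of $B$ and $(A,\bar a)\equiv_\alpha(B,\bar a)$ for all tuples $\bar a$ from $A$.
\end{defin}

The $\equiv_\alpha$ are equivalence relations which get finer as $\alpha$ grows, and they pass to corresponding subtuples. Juxtaposition denotes concatenation, while $(\bar a,\bar u)$ is the tuple in $A\oplus U$ with components $\bar a$ and $\bar u$. Part (2) below is the usual Feferman--Vaught property.

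\begin{lemma}\label{bf}\
\begin{enumerate}
\item The relation $\equiv_\alpha$ has at most $\beth_{\alpha+1}(\kappa)$ classes.
\item If $(A,\bar a)\equiv_\alpha(B,\bar b)$, then $(A\oplus U,(\bar a,\bar u))\equiv_\alpha(B\oplus U,(\bar b,\bar u))$ for every module $U$ and every tuple $\bar u$ from $U$ of the same length.
\end{enumerate}
\end{lemma}
\begin{proof}
Both are inductions on $\alpha$. For (1), there are at most $2^\kappa$ $pp$-types of tuples. The class of $(A,\bar a)$ is determined by its $pp$-type and by which $\equiv_\beta$-classes, for $\beta<\alpha$, contain some $(A,\bar a\bar c)$. There are at most $\beth_\alpha(\kappa)$ such classes in total. For (2), if $\bar d$ answers $\bar c$, then $(\bar d,\bar v)$ answers $(\bar c,\bar v)$.
\end{proof}

\section{Classes with large models}

The goal of this section is the upward L\"owenheim--Skolem theorem. We first prove a result about a single module and then transfer it to AECs.

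\subsection{Splitting off a quotient}

\begin{hypothesis}\label{hyp1}
$N$ is a module and $\A$ is $\kappa$-closed with $N\in\A$. We put $M=N\cap\A$ and $U=N/M$, and we let $q:N\to U$ be the quotient map.
\end{hypothesis}

This notation is used throughout the subsection. By $\kappa$-closure, a tuple from $N$ is an element of $\A$ if and only if its entries lie in $M$.

If there were a retraction $r:N\to M$, then $(r,q)$ would be an isomorphism from $N$ to $M\oplus U$. Usually there is none. The set $C_\alpha(\bar a)$ below should be thought of as the set of candidates for $r(\bar a)$ that survive $\alpha$ rounds of extension.

\begin{defin}
For a tuple $\bar a$ from $N$, let $C_0(\bar a)$ be the set of realizations of $\pp(\bar a/M,N)$ in $N$. For $\alpha>0$ let
\begin{equation}\label{eqC}
C_\alpha(\bar a)=C_0(\bar a)\cap\bigcap_{\beta<\alpha}\ \bigcap_{\bar b}\ \pr C_\beta(\bar a\bar b),
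\end{equation}
where $\bar b$ ranges over all tuples from $N$ and $\pr$ is the projection onto the coordinates of $\bar a$.
\end{defin}

\begin{lemma}\label{cosets}
Let $\alpha$ be an ordinal and $\bar a\in N^\ell$ a tuple.
\begin{enumerate}
\item $C_\alpha(\bar a)=\bar a+H_\alpha(\bar a)$ for an $\Aut(N)$-invariant subgroup $H_\alpha(\bar a)$ of $N^\ell$.
\item As $\bar a$ varies, there are at most $\beth_{\alpha+1}(\kappa)$ groups $H_\alpha(\bar a)$.
\item $C_\alpha(\bar a+\bar m)=C_\alpha(\bar a)+\bar m$ for every $\bar m\in M^\ell$.
\item $C_0(\bar a)\in\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi$ be the set of $pp$-formulas $\phi(\bar x,\bar y)$, with $\bar y$ finite, such that $N\models\phi(\bar a,\bar m_\phi)$ for some $\bar m_\phi$ from $M$. The solution set $\phi(N,\bar m_\phi)\subseteq N^\ell$ equals $\bar a+\phi(N,\bar 0)$, so it does not depend on the choice of $\bar m_\phi$. Hence
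\[C_0(\bar a)=\bigcap_{\phi\in\Phi}\phi(N,\bar m_\phi)=\bar a+\bigcap_{\phi\in\Phi}\phi(N,\bar 0).\]
The first expression is an intersection of at most $\kappa$ elements of $\A$, which proves (4). The second proves (1) and (2) for $\alpha=0$, since there are at most $2^\kappa$ possibilities for $(\ell,\Phi)$. Statement (3) is clear for $\alpha=0$.

We continue by induction on $\alpha$. All the sets on the right of \eqref{eqC} are cosets containing $\bar a$. So (1) holds with
\[H_\alpha(\bar a)=H_0(\bar a)\cap\bigcap_{\beta<\alpha}\ \bigcap_{\bar b}\ \pr H_\beta(\bar a\bar b).\]
There are at most $\beth_\alpha(\kappa)$ groups $H_\beta(\bar c)$ with $\beta<\alpha$, and $H_\alpha(\bar a)$ is determined by $\ell$, $H_0(\bar a)$ and a set of such groups. This gives (2). Finally, (3) follows from \eqref{eqC} and the induction hypothesis applied to translation by $\bar m\bar 0$.
\end{proof}

Let $[\bar a]_\beta$ denote the set of tuples $\bar x$ from $N$ with $(N,\bar x)\equiv_\beta(N,\bar a)$.

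\begin{defin}
$\A$ is \emph{$\alpha$-full} for $N$ if Hypothesis \ref{hyp1} holds and both $C_\beta(\bar a)$ and $[\bar a]_\beta$ are elements of $\A$, for all $\beta<\alpha$ and all tuples $\bar a$ from $N$.
\end{defin}

The sets $C_\beta(\bar a)$ depend on $\A$, so they cannot simply be put into $\A$ in advance. Nevertheless, full submodels exist, and their size does not depend on $\|N\|$.

\begin{lemma}\label{full} Let $N$ be a module.
\begin{enumerate}
\item For every ordinal $\gamma$ there is an $\A$ of cardinality $\beth_{\gamma+2}(\kappa)$ which is $(\gamma+2)$-full for $N$.
\item If $\Aut(N)$ has at most $2^\kappa$ orbits on tuples, then there is an $\A$ of cardinality $\beth_2(\kappa)$ which is $\alpha$-full for $N$ for every $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), let $\mu=\beth_{\gamma+1}(\kappa)$ and let $\beta$ range over the ordinals $\leq\gamma+1$. In case (2), let $\mu=2^\kappa$ and let $\beta$ range over all ordinals. There are at most $2^\mu$ sets $[\bar a]_\beta$. In case (1) this is Lemma \ref{bf}, and in case (2) it holds because these sets are unions of orbits. Choose a $\mu$-closed $\A$ of cardinality $2^\mu$ having $N$ and all these sets as elements.

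We prove $C_\beta(\bar a)\in\A$ by induction on $\beta$. We know that $C_0(\bar a)\in\A$, and by induction every member of the family
\[\mathcal F=\{\pr C_{\beta'}(\bar a\bar b):\beta'<\beta,\ \bar b\text{ a tuple from }N\}\]
is an element of $\A$. By $\mu$-closure, it suffices to find a subfamily of cardinality at most $\mu$ with the same intersection.

The members of $\mathcal F$ are the cosets $\bar a+H$ with $H=\pr H_{\beta'}(\bar a\bar b)$. In case (1), Lemma \ref{cosets}(2) gives $|\mathcal F|\leq\beth_\beta(\kappa)\leq\mu$. In case (2), each such $H$ is a union of orbits. For each orbit which is disjoint from one of these groups, choose one such group. The corresponding cosets form the required subfamily.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{key}
Assume that $\A$ is $\alpha$-full for $N$ and let $\beta\leq\alpha$.
\begin{enumerate}
\item $M\preceq_\beta N$.
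\item If $\bar a$ is a tuple from $N$ and $\bar r\in C_\beta(\bar a)$ is a tuple from $M$, then $(N,\bar a)\equiv_\beta(M\oplus U,(\bar r,q\bar a))$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove each statement by induction on $\beta$.

(1) Let $\bar m$ be a tuple from $M$. Its $pp$-types in $M$ and $N$ agree because $M\leq_pN$. Let $\beta'<\beta$. By induction, a tuple from $M$ is answered by itself. Given $\bar b$ from $N$, both $\bar m$ and $[\bar m\bar b]_{\beta'}$ are elements of $\A$. By elementarity there is $\bar m'$ from $M$ with $\bar m\bar m'\in[\bar m\bar b]_{\beta'}$. Then $(N,\bar m\bar b)\equiv_{\beta'}(N,\bar m\bar m')\equiv_{\beta'}(M,\bar m\bar m')$.

(2) \underline{The $pp$-types agree.} If $N\models\phi(\bar a)$, then $U\models\phi(q\bar a)$. Moreover $N\models\phi(\bar r)$ since $\bar r\in C_0(\bar a)$, and so $M\models\phi(\bar r)$. Conversely, suppose that $M\models\phi(\bar r)$ and $U\models\phi(q\bar a)$. By Fact \ref{alg}(1) there is $\bar m$ from $M$ with $N\models\phi(\bar a-\bar m)$. Since $\bar r\in C_0(\bar a)$, also $N\models\phi(\bar r-\bar m)$. Hence $\phi$ holds in $N$ of
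\[\bar a=(\bar a-\bar m)-(\bar r-\bar m)+\bar r.\]

\underline{Forth.} Let $\beta'<\beta$ and let $\bar b$ be a tuple from $N$. By \eqref{eqC} there is $\bar s$ with $\bar r\bar s\in C_{\beta'}(\bar a\bar b)$. Both $\bar r$ and $C_{\beta'}(\bar a\bar b)$ are elements of $\A$, so $\bar s$ can be chosen from $M$. By induction, $(\bar s,q\bar b)$ answers $\bar b$.

\underline{Back.} Let $\beta'<\beta$ and let $(\bar s',\bar u)$ be a tuple from $M\oplus U$. Choose $\bar b$ with $q\bar b=\bar u$, and then $\bar s$ from $M$ with $\bar r\bar s\in C_{\beta'}(\bar a\bar b)$ as above. Put $\bar b'=\bar b+\bar s'-\bar s$. Then $q\bar b'=\bar u$, and $\bar r\bar s'\in C_{\beta'}(\bar a\bar b')$ by Lemma \ref{cosets}(3). By induction, $\bar b'$ answers $(\bar s',\bar u)$.
\end{proof}

\begin{theorem}\label{split}
If $\A$ is $(\gamma+2)$-full for $N$, then for every $n<\omega$,
\[N\oplus U^n\equiv_{\gamma+2}N\oplus U^{n+1}\qquad\text{and}\qquad N\oplus U^n\preceq_{\gamma+1}N\oplus U^{n+1}.\]
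\end{theorem}
\begin{proof}
By Lemma \ref{bf}(2) it suffices to treat $n=0$. If $\bar m$ is a tuple from $M$, then $\bar m\in C_{\gamma+2}(\bar m)$. So Lemmas \ref{key} and \ref{bf}(2) give
\[(N,\bar m)\equiv_{\gamma+2}(M\oplus U,(\bar m,\bar 0))\equiv_{\gamma+2}(N\oplus U,(\bar m,\bar 0)).\]
The empty tuple yields the first assertion. Now let $\bar a$ be any tuple from $N$. As $[\bar a]_{\gamma+1}\in\A$, this set has a member $\bar m$ from $M$. Using Lemma \ref{bf}(2) once more,
\[(N,\bar a)\equiv_{\gamma+1}(N,\bar m)\equiv_{\gamma+1}(N\oplus U,(\bar m,\bar 0))\equiv_{\gamma+1}(N\oplus U,(\bar a,\bar 0)).\qedhere\]
\end{proof}

\subsection{The upward L\"owenheim--Skolem theorem}
To apply Theorem \ref{split}, we need to know how many rounds of back-and-forth it takes to recognize an AEC. Two are enough for pure embeddings.

\begin{lemma}\label{two}
Let $\K=(K,\leq_p)$ be an AEC of modules. If $N\in K$ and $N\equiv_2N'$, then $N'\in K$.
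\end{lemma}
\begin{proof}
Let $\bar b$ be a tuple from $N'$ and choose $\bar a$ with $(N,\bar a)\equiv_1(N',\bar b)$. Let $\bar c$ enumerate a small $P\leq_pN$ which is in $K$ and contains $\bar a$. Choose $\bar d$ with $(N,\bar a\bar c)\equiv_0(N',\bar b\bar d)$. Then $\bar c\mapsto\bar d$ is a pure embedding of $P$ into $N'$ whose image contains $\bar b$. So the small pure submodules of $N'$ that lie in $K$ form a directed system with union $N'$.
\end{proof}

For an arbitrary order we use the following form of the definability results of \cite{kueker} and \cite{shvi}. We include a proof because the bound on $\gamma$ matters to us.

\begin{lemma}\label{depth}
For every AEC of modules $\K$ there is $\gamma<(2^\kappa)^+$ such that, if $N\in K$ and $N\preceq_\gamma N'$, then $N'\in K$ and $N\lea N'$.
\end{lemma}
\begin{proof}
Call $(P,Q)$ a \emph{bad pair} if $P\subseteq Q$ are small members of $K$ and $P\not\lea Q$. There are at most $2^\kappa$ isomorphism types of bad pairs. If $(P,Q)$ is bad and $P'\supseteq Q$ is small with $P\lea P'$, then $(Q,P')$ is bad by coherence. In this situation we say that the type of $(Q,P')$ is \emph{below} the type of $(P,Q)$.

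This relation is well-founded. An infinite descending sequence would give, after renaming elements, a chain $P_0\subseteq P_1\subseteq\cdots$ with $(P_0,P_1)$ bad and $P_n\lea P_{n+2}$ for all $n$. Both $P_0$ and $P_1$ would be strong submodels of the union, contradicting coherence. So bad pairs have ordinal ranks, and all the ranks are less than some $\delta<(2^\kappa)^+$.

For a module $A$, define by recursion a decreasing sequence of sets $\mathcal S_\alpha(A)$. A small submodule $P$ of $A$ is in $\mathcal S_\alpha(A)$ if $P\in K$ and, for all $\beta<\alpha$ and all small $X\subseteq A$, there is $P'\in\mathcal S_\beta(A)$ with $P\lea P'$ and $X\subseteq P'$. The following statements hold by induction on $\alpha$.
\begin{enumerate}
\item[(a)] If $A\in K$, every small strong submodel of $A$ is in $\mathcal S_\alpha(A)$.
\item[(b)] A bad pair $(P,Q)$ with $P,Q\in\mathcal S_\alpha(A)$ has rank at least $\alpha$.
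\item[(c)] If $(A,\bar a)\equiv_{2\cdot\alpha}(B,\bar b)$ and $\bar a$ enumerates a member of $\mathcal S_\alpha(A)$, then $\bar b$ enumerates a member of $\mathcal S_\alpha(B)$.
\end{enumerate}
For (a), use the L\"owenheim--Skolem axiom and coherence. For (b), given $\beta<\alpha$ choose $P'\in\mathcal S_\beta(A)$ with $P\lea P'$ and $Q\subseteq P'$. The pair $(Q,P')$ has rank at least $\beta$ and is below $(P,Q)$. For (c), note that $2\cdot\beta+2\leq2\cdot\alpha$ when $\beta<\alpha$. One round moves a given small subset of $B$ to $A$, and a second round moves the witness $P'\in\mathcal S_\beta(A)$ back to $B$.

Let $\gamma=2\cdot(\delta+1)$ and suppose $N\in K$ and $N\preceq_\gamma N'$. By (a) and (c), all small strong submodels of $N$ are in $\mathcal S_{\delta+1}(N')$. In particular, each small subset of $N'$ is contained in a member of $\mathcal S_\delta(N')$. By (b), every inclusion between members of $\mathcal S_\delta(N')$ is strong. So $\mathcal S_\delta(N')$ is a $\lea$-directed system with union $N'$. Thus $N'\in K$, and every small strong submodel of $N$ is strong in $N'$. Taking their union gives $N\lea N'$.
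\end{proof}

\begin{theorem}\label{uls}
Let $\K$ be an AEC of modules and $\kappa=\LS(\K)$. There is a cardinal $\theta<\beth_{(2^\kappa)^+}$ such that every $N\in K$ has a pure submodule $M$ with $\|M\|\leq\theta$ and
\[N\lea N\oplus (N/M)^{(I)}\quad\text{for every set } I.\]
If $\K=(K,\leq_p)$, one can take $\theta=\beth_2(\kappa)$. In particular, every model of cardinality greater than $\theta$ has extensions of all larger cardinalities.
\end{theorem}
\begin{proof}
Let $\gamma=0$ if $\K=(K,\leq_p)$, and let $\gamma$ be as in Lemma \ref{depth} otherwise. Put $\theta=\beth_{\gamma+2}(\kappa)$, so that $\theta\leq\beth_{\kappa+\gamma+2}<\beth_{(2^\kappa)^+}$. Given $N\in K$, use Lemma \ref{full}(1) to choose a $(\gamma+2)$-full $\A$ of cardinality $\theta$. Let $M=N\cap\A$ and $U=N/M$.

Theorem \ref{split}, together with Lemma \ref{two} or Lemma \ref{depth}, shows by induction on $n$ that $N\oplus U^{n+1}\in K$ and $N\oplus U^n\lea N\oplus U^{n+1}$. Hence the modules $N\oplus U^{(J)}$, for finite $J\subseteq I$, form a $\lea$-directed system. Its union is $N\oplus U^{(I)}$. The last assertion holds because $U\neq0$ when $\|N\|>\theta$.
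\end{proof}

Amalgamation has the same effect on the bound as purity.

\begin{theorem}\label{amal}
If $\K$ is an AEC of modules with amalgamation, then every model of cardinality greater than $\beth_2(\kappa)$ has extensions of all larger cardinalities.
\end{theorem}
\begin{proof}
By taking unions of chains and applying the L\"owenheim--Skolem axiom, it suffices to show that a maximal model $N$ has cardinality at most $\beth_2(\kappa)$.

Let $f:P\to P'$ be an isomorphism between strong submodels of $N$. Amalgamation gives $\K$-embeddings $g_1,g_2:N\to N^*$ such that $g_1$ agrees with $g_2f$ on $P$. Both are onto by maximality, so $g_2^{-1}g_1$ is an automorphism of $N$ extending $f$. Every tuple $\bar a$ lies in a small strong submodel $P$, and there are at most $2^\kappa$ isomorphism types of pairs $(P,\bar a)$. So $\Aut(N)$ has at most $2^\kappa$ orbits on tuples.

Take $\A$ as in Lemma \ref{full}(2) and let $M=N\cap\A$. By Theorem \ref{split} and Lemma \ref{depth}, $N\lea N\oplus N/M$. Maximality forces $N=M$, so $\|N\|\leq\beth_2(\kappa)$.
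\end{proof}

We also get an algebraic criterion for the existence of large models.

\begin{cor}\label{pair}
An AEC of modules $\K$ has arbitrarily large models if and only if there are small modules $B$ and $P\neq0$ such that $B\oplus P^{(I)}\in K$ for every set $I$.
\end{cor}
\begin{proof}
Only the forward direction needs an argument. The proof of Theorem \ref{uls} gives $N$ and $U\neq0$ with $N\oplus U^n\lea N\oplus U^{n+1}$ for all $n$. Take a small $\A$ containing $U$ and all the models $N\oplus U^n$. Let $B=N\cap\A$ and $P=U\cap\A\neq0$. By Fact \ref{trace}, $B\oplus P^n\lea N\oplus U^n$. Coherence gives $B\oplus P^n\lea B\oplus P^{n+1}$ for all $n$, and we take directed unions as before.
\end{proof}

\section{Classes without large models}

We now show that the bounds of Section 3 are optimal. Fix an infinite cardinal $\kappa$, and let $R_\kappa$ be the free $\Q$-algebra on generators $\pi,\pi_0,\pi_1$ and $t_i$ for $i<\kappa$.

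\begin{remark}\label{graded}
Let $D$ be a set of cardinality at most $2^\kappa$, and fix distinct functions $\eta_d:\kappa\to\{0,1\}$ for $d\in D$. A $D$-graded $\Q$-vector space with three linear operators $\pi,\pi_0,\pi_1$, not necessarily homogeneous, becomes an $R_\kappa$-module when $t_i$ acts in degree $d$ as the scalar $\eta_d(i)$. We call these modules \emph{graded}. Any finitely many degrees are separated by polynomials in the $t_i$. Hence submodules of graded modules are graded, and the homomorphisms between graded modules are the degree-preserving linear maps commuting with the three operators.
\end{remark}

\subsection{Pure embeddings and amalgamation}
The first example is based on Hahn's embedding of valued vector spaces.

\begin{theorem}\label{ex1}
There is a class $K$ of $R_\kappa$-modules whose largest members have cardinality $\beth_2(\kappa)$, such that $(K,\subseteq)$ and $(K,\leq_p)$ are AECs with L\"owenheim--Skolem number $\kappa$ and $(K,\subseteq)$ has amalgamation.
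\end{theorem}
\begin{proof}
Let $\mu=2^\kappa$. A \emph{valued space} is a $\Q$-vector space $V$ with linear maps $c_\xi:V_\xi\to\Q$ for $\xi<\mu$, where
\[V_0=V,\qquad V_\xi=\bigcap_{\zeta<\xi}\ker c_\zeta\ \ (\xi>0),\qquad\text{and}\qquad\bigcap_{\xi<\mu}\ker c_\xi=0.\]
For $x\neq0$ there is a unique $\xi$ with $x\in V_\xi$ and $c_\xi(x)\neq0$. We call $\xi$ the \emph{value} of $x$ and $c_\xi(x)$ its \emph{leading coefficient}. These data determine the structure, and an \emph{embedding} is an injective linear map preserving them. Subspaces and directed unions of valued spaces are valued spaces. The product $\Q^\mu$ is a valued space, with $c_\xi$ the $\xi$-th coordinate.

Any embedding $f$ of a subspace $V'\subseteq V$ into $\Q^\mu$ extends to an embedding of $V$. Indeed, the $\xi$-th coordinate of $f$ agrees with $c_\xi$ on $V'\cap V_\xi$, so these two maps have a common linear extension $g_\xi:V\to\Q$. The map $(g_\xi)_{\xi<\mu}$ extends $f$ and preserves values and leading coefficients. It follows that every valued space embeds in $\Q^\mu$ and that valued spaces have amalgamation.

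\fbox{Construction} For a valued space $V$, let
\[N(V)=\Q\oplus V\oplus\bigoplus\{V_\xi:\xi\text{ is the value of an element of }V\}.\]
This is an external direct sum. The copy of $V_\xi$ has degree $\xi$, and $\Q$ and $V$ have two further degrees. On the copy of $V_\xi$, let $\pi$ be the inclusion into the summand $V$, and let $\pi_0$ be the map $c_\xi$ into the summand $\Q$. Both vanish on $\Q\oplus V$, and $\pi_1=0$. Let $K$ be the class of modules isomorphic to some $N(V)$.

\fbox{Enough} An embedding $f:V\to V'$ induces an embedding $N(f):N(V)\to N(V')$, and this construction commutes with directed unions. Conversely, let $h:N(V)\to N(V')$ be a module embedding. After multiplying by a nonzero rational number, $h$ is the identity on the summand $\Q$. Let $f$ be its restriction to the summand $V$, and let $\xi$ be a value in $V$. Since $h$ commutes with $\pi$, it acts as $f$ on the copy of $V_\xi$, and $f[V_\xi]\subseteq V'_\xi$. Since $h$ commutes with $\pi_0$, we have $c'_\xi f=c_\xi$ on $V_\xi$. So $f$ is an embedding and $h=N(f)$.

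It follows that $(K,\subseteq)$ has amalgamation. It is also closed under directed unions, because we can identify all members of a directed system with modules $N(V)$ so that one fixed element corresponds to $1\in\Q$. Each subset $X$ of $N(V)$ lies in $N(V')$ for a subspace $V'$ with $\|N(V')\|\leq|X|+\aleph_0$. So $(K,\subseteq)$ is an AEC with L\"owenheim--Skolem number $|R_\kappa|=\kappa$, and so is $(K,\leq_p)$ by Remark \ref{weaker}. Finally, every member of $K$ embeds in $N(\Q^\mu)$, which has cardinality $2^\mu$.
\end{proof}

\subsection{Arbitrary strong submodels}
With a finer order, the exponential can be iterated. The elements of one level name hyperplanes in the later levels, and these hyperplanes separate the elements there. We realize this by coding trees into a vector space, a familiar device in the construction of rigid modules (compare \cite{fugo}).

\begin{theorem}\label{ex2}
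If $\omega^2\leq\alpha<(2^\kappa)^+$, there is an AEC of $R_\kappa$-modules with L\"owenheim--Skolem number $\kappa$ whose largest members have cardinality $\beth_{\alpha+1}$.
\end{theorem}
\begin{proof}
\fbox{The class} We use the degrees $\beta$ and $(\beta,n)$ for $\beta\leq\alpha$ and $n<\omega$. Write a graded module as $N=V\oplus W$, where $V=\bigoplus_\beta V_\beta$ and $W=\bigoplus_{\beta,n}W_{\beta,n}$. Put $W_\beta=\bigoplus_nW_{\beta,n}$, $W^n=\bigoplus_\beta W_{\beta,n}$ and $W^{-1}=0$. We only consider modules in which $\pi,\pi_0,\pi_1$ vanish on $V$, $\pi W\subseteq V$, and $\pi_iW^n\subseteq W^{n-1}$ for $i=0,1$.

A \emph{name of level $\beta$} is a nonzero element of $V_\beta$. By recursion on $\beta$, we attach to each name $e$ of level $\beta$ a subspace $S_e$ of $W_\beta$. For a name $d$ of lower level, let $\langle e,d\rangle=0$ if $e\in\pi S_d$, and $\langle e,d\rangle=1$ otherwise. Then let
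\begin{equation}\label{eqS}
S_e=W_\beta\cap\bigcap\{\pi_{\langle e,d\rangle}S_d: d\text{ a name of level}<\beta\}.
\end{equation}
Let $K$ consist of the modules satisfying the following conditions.
\begin{enumerate}
\item[(A1)] $\dim V_0\leq1$, and $V_\beta\cap\pi S_d$ has codimension at most $1$ in $V_\beta$ for each name $d$ of level less than $\beta$.
\item[(A2)] For each name $e$ of positive level there is a name $d$ of lower level with $e\notin\pi S_d$.
\item[(A3)] $W=\sum_eS_e$, and $S_e\cap\ker\pi\cap\ker\pi_0\cap\ker\pi_1=0$ for each name $e$.
\end{enumerate}
Expand each $N\in K$ by the four binary relations ``$e$ is a name and $x\in\sigma S_e$'', for $\sigma\in\{1,\pi,\pi_0,\pi_1\}$. Let $M\lea N$ mean that the expansion of $M$ is a substructure of the expansion of $N$.

By induction on levels, the four relations are uniquely determined by \eqref{eqS} and the clauses
\[x\in\sigma S_e\iff\exists w\,(w\in S_e\wedge\sigma w=x).\]
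These defining clauses and (A1)--(A3) amount to finitely many statements of the form: for every finite sequence there is a finite sequence such that together they have a certain property. The property may mention degrees, linear dependence and the four relations, but it is absolute between a structure and its substructures. For instance, \eqref{eqS} says that if $x\in S_e$, then $x\in W_\beta$ and $x\in\pi_{\langle e,d\rangle}S_d$ for all $d$ of lower level, while if $x\in W_\beta\setminus S_e$, then this fails for some $d$. Statements of this form pass to directed unions, and to substructures closed under a choice of witnesses. Therefore $(K,\lea)$ is an AEC with L\"owenheim--Skolem number $\kappa$.

\fbox{The upper bound} Let $N\in K$. By (A1) and (A2), for $\beta>0$ the space $V_\beta$ embeds in a product of copies of $\Q$ indexed by the names of lower level. By induction, $|V_\beta|\leq\beth_{\beta+1}$. Another induction on levels shows that $S_e=\bigoplus_n(S_e\cap W^n)$. So by (A3), $W^n=\sum_e(S_e\cap W^n)$ and each $S_e\cap W^n$ embeds in $V\oplus W^{n-1}\oplus W^{n-1}$. By induction on $n$, $|W^n|\leq\beth_{\alpha+1}$. Hence $\|N\|\leq\beth_{\alpha+1}$.

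\fbox{A large model} Let $Y_0$ consist of the empty function. For $\beta>0$, let $Y_\beta$ be the set of nonzero functions from $Y_{<\beta}=\bigcup_{\gamma<\beta}Y_\gamma$ to $\{0,1\}$. These sets are pairwise disjoint, and we say that the members of $Y_\beta$ have level $\beta$. By induction $|Y_{<\omega+\beta}|=\beth_\beta$, so $|Y_{<\alpha}|=\beth_\alpha$.

Let $V_0=\Q$, and for $0<\beta\leq\alpha$ let $V_\beta$ be the $\Q$-span of $\Z^{Y_{<\beta}}$ in $\Q^{Y_{<\beta}}$. Then $|V_\alpha|=\beth_{\alpha+1}$. For a name $e$ of level $\beta$, let $\hat e\in Y_\beta$ be the characteristic function of its support, or the empty function if $\beta=0$. Every member of $Y_\beta$ arises in this way. For $y\in Y_\gamma$ put
\[Z_y=\{(x_\beta)_{\beta\leq\alpha}\in V: x_\beta(y)=0\text{ for all }\beta>\gamma\}.\]

A \emph{path} is a sequence $(y_0,\dots,y_n)$ of elements of $\bigcup_{\beta\leq\alpha}Y_\beta$ with strictly decreasing levels. Let $W$ be the direct sum, over all paths, of a copy $\{x[y_0,\dots,y_n]:x\in Z_{y_0}\}$ of $Z_{y_0}$. This copy has degree $(\beta,n)$, where $\beta$ is the level of $y_n$. Define
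\[\pi(x[y_0])=x,\qquad \pi_i(x[y_0,\dots,y_n])=x[y_0,\dots,y_{n-1}]\ \text{ if }n\geq1\text{ and }y_{n-1}(y_n)=i,\]
and let the operators be zero in all other cases.

Let $T_y$ be the sum of the copies whose path ends in $y$. For $z\in Y_\gamma$ we have
\[\pi T_z=Z_z,\qquad \pi_iT_z=\bigoplus\{T_y: y\text{ has level}>\gamma\text{ and }y(z)=i\}.\]
We claim that $S_e=T_{\hat e}$ for every name $e$. Let $e$ have level $\beta$ and assume the claim at lower levels. For $d$ of lower level, $\pi S_d=Z_{\hat d}$, so $\langle e,d\rangle=\hat e(\hat d)$. By \eqref{eqS}, $S_e$ is the sum of those $T_y$ with $y\in Y_\beta$ such that $y(z)=\hat e(z)$ for all $z\in Y_{<\beta}$. This sum is $T_{\hat e}$, as claimed.

Now $V_\beta\cap\pi S_d$ is the kernel of the $\hat d$-th coordinate, which gives (A1) and (A2). The $T_y$ span $W$, and the coefficients of an element of $T_y$ can be read off from its images under $\pi$ and $\pi_0+\pi_1$. This gives (A3). So $V\oplus W\in K$.
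\end{proof}

\subsection{Abelian groups}
For $\kappa=\aleph_0$ we move the examples to $\Z$ by the classical method of marking subspaces with primes (see \cite{gotr}). List the generators of $R_{\aleph_0}$ as $\{x_n:n<\omega\}$. A \emph{lattice} in an $R_{\aleph_0}$-module $N$ is an additive subgroup $L$ such that $\Q L=N$, $x_nL\subseteq L$ for all $n$, and $\bigcap_kp^kL=0$ for every prime $p$.

\begin{lemma}\label{groups}
Let $\K$ be an AEC of $R_{\aleph_0}$-modules with $\LS(\K)=\aleph_0$. There is an AEC $\K^{ab}$ of torsion-free abelian groups with $\LS(\K^{ab})=\aleph_0$ such that:
\begin{enumerate}
\item if $\K^{ab}$ has a model of uncountable cardinality $\nu$, then so does $\K$;
\item if $N\in K$ has a lattice, then $\K^{ab}$ has a model of cardinality $\|N\|$;
\item if $\K$ is ordered by inclusion, then $\K^{ab}$ is ordered by purity.
\end{enumerate}
\end{lemma}
\begin{proof}
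Let $p_0,p_1,\dots$ be the primes. For a torsion-free group $G$, let $G\langle n\rangle$ be the span of $\bigcap_kp_n^kG$ in $\Q G=\Q\otimes G$. If $G\leq_pG'$, then $G\langle n\rangle=G'\langle n\rangle\cap\Q G$.

Call $G$ a \emph{code} if $\Q G=G\langle0\rangle\oplus G\langle1\rangle$, the space $G\langle2\rangle$ is the graph of an isomorphism $j:G\langle0\rangle\to G\langle1\rangle$, and each $G\langle n+3\rangle$ is the graph of a linear map $f_n:G\langle0\rangle\to G\langle1\rangle$. Let $E(G)$ be the module $G\langle0\rangle$ with $x_n$ acting as $j^{-1}f_n$. The models of $\K^{ab}$ are the codes $G$ with $E(G)\in K$. We order them by $G\leq G'$ if $G\leq_pG'$ and $E(G)\lea E(G')$.

A pure inclusion of codes induces an inclusion of modules. Codes are closed under pure directed unions, and $E$ commutes with these. If $\A$ contains $G$ and the model $E(G)$, then $G\cap\A$ is a code and $E(G\cap\A)=E(G)\cap\A$. By Fact \ref{trace}, $\K^{ab}$ is an AEC with countable L\"owenheim--Skolem number. Statements (1) and (3) are clear.

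For (2), let $L$ be a lattice in $N$. Inside $L\oplus L$, let $L_0=L\oplus0$, $L_1=0\oplus L$, let $L_2$ be the diagonal, and let $L_{n+3}$ be the graph of $x_n$. Each quotient $(L\oplus L)/L_n$ is isomorphic to $L$. Put $G=\sum_n\Z[1/p_n]L_n\subseteq N\oplus N$. Clearly $\Q L_n\subseteq G\langle n\rangle$. The image of $G$ in $(N\oplus N)/\Q L_n$ lies in a copy of the localization $\Z_{(p_n)}L$, where no nonzero element is divisible by all powers of $p_n$. So $G\langle n\rangle=\Q L_n$. Thus $G$ is a code and $E(G)\cong N$.
\end{proof}

\begin{theorem}\label{hanf}
Among AECs of modules with L\"owenheim--Skolem number $\kappa$, the Hanf number for existence and the Hanf number for extension are both equal to:
\begin{enumerate}
\item $\beth_2(\kappa)^+$ for the classes with pure embeddings;
\item $\beth_2(\kappa)^+$ for the classes with amalgamation;
\item $\beth_{(2^\kappa)^+}$ for all classes.
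\end{enumerate}
For $\kappa=\aleph_0$, (1) and (3) remain true for classes of torsion-free abelian groups.
\end{theorem}
\begin{proof}
Theorems \ref{uls} and \ref{amal} bound the Hanf number for extension from above. Theorems \ref{ex1} and \ref{ex2} bound the Hanf number for existence from below.

For the last assertion we apply Lemma \ref{groups}. In Theorem \ref{ex1} take the model $N(\Q\cdot\Z^\mu)$, which has cardinality $\beth_2$, and in Theorem \ref{ex2} take the large model constructed there. In both cases, the elements all of whose components are integers or integer-valued functions form a lattice.
\end{proof}

\section{Classes categorical in some cardinal}

We turn to the second part of Question \ref{mainq}. Corollary \ref{pair} provides one model in each cardinality which is a direct sum of small modules. We show that categoricity forces all large models to be of this form.

\begin{hypothesis}\label{hyp2}
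$\K=(K,\leq_p)$ is an AEC of modules such that:
\begin{enumerate}
\item $\K$ has arbitrarily large models.
\item $\K$ is categorical in a cardinal $\lambda>\kappa=\LS(\K)$.
\end{enumerate}
\end{hypothesis}

By Theorem \ref{uls}, condition (1) is automatic if $\lambda>\beth_2(\kappa)$. The hypothesis is in force through Theorem \ref{cat}.

\begin{nota}
Take $B$ and $P_0\neq0$ from Corollary \ref{pair}, and put $P=P_0^{(\kappa)}$ and $F=B\oplus P$. Then $\|F\|=\|P\|=\kappa$, $P\cong P^{(\kappa)}$, $F\cong F\oplus P$, and $F\oplus P^{(I)}\in K$ for every $I$. Let
\[\mathcal X=\{X: X\text{ is small and }X\oplus P\in K\},\qquad\mathcal U=\{U:F\oplus U\in K\}.\]
\end{nota}

A small member $C$ of $\Add(P)$ is isomorphic to a summand of $P^{(\kappa)}\cong P$. So $C\oplus P\cong P$ and $F\oplus C\cong F$ by Fact \ref{alg}(3). We use this freely.

\subsection{Small models}

\begin{lemma}\label{smallm}\
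\begin{enumerate}
\item If $X\in\mathcal X$, then $X\oplus P\cong F$. If moreover $X$ has a summand isomorphic to $P$, then $X\cong F$.
\item A small module $C$ is in $\mathcal U$ if and only if it is in $\Add(P)$. In that case, $C=0$ or $C^{(\kappa)}\cong P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $X\oplus P^n\cong X\oplus P\in K$ for $n\geq1$. So $X\oplus P^{(\lambda)}\in K$, and by categoricity it is isomorphic to $F\oplus P^{(\lambda)}$. Lemma \ref{sums}(1) gives $X\oplus P\cong F$. If $X$ has a summand isomorphic to $P$, then $X\cong X\oplus P$.

(2) If $C\in\Add(P)$, then $F\oplus C\cong F\in K$. Conversely, let $0\neq C\in\mathcal U$. Then $F\oplus C\in\mathcal X$, and $F\oplus C\cong F$ by (1). Hence $F\oplus C^n\cong F$ for all $n$, and so $F\oplus C^{(\lambda)}\in K$. By categoricity and Lemma \ref{sums}(1), $C^{(\kappa)}\cong P$. In particular $C\in\Add(P)$.
\end{proof}

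The next proof compares two filtrations of a module, as in the theory of almost free modules \cite{ekme}.

\begin{lemma}\label{closed}
Every pure embedding of $F$ into a member of $\mathcal X$ splits.
\end{lemma}
\begin{proof}
Call $X\in\mathcal X$ \emph{closed} if every pure embedding of $X$ into a member of $\mathcal X$ splits. We look for a closed module isomorphic to $F$.

\fbox{Construction} The class $\mathcal X$ is closed under unions of pure chains of length less than $\kappa^+$. So there is a continuous pure chain $\{X_i:i<\kappa^+\}$ in $\mathcal X$, with $X_0=F$, such that:
\begin{enumerate}
\item if $X_i$ is closed, then $X_{i+1}=X_i\oplus P$;
\item if $X_i$ is not closed, then $X_i$ is not a summand of $X_{i+1}$.
\end{enumerate}

\fbox{Enough} Let $X=\bigcup_iX_i$. The module $X\oplus P^{(\lambda)}$ is a pure directed union of members of $K$ and has cardinality $\lambda$. So it is isomorphic to $F\oplus P^{(\lambda)}$. By Fact \ref{alg}(2), $X=\bigoplus_{j\in J}Y_j$ with each $Y_j$ small. By Lemma \ref{sums}(2), there is a small $J_0\subseteq J$ such that $Y_j\in\Add(P)$ for all $j\notin J_0$.

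The set $E$ of those $i<\kappa^+$ such that $X_i=\bigoplus_{j\in J'}Y_j$ for some $J'\supseteq J_0$ is closed and unbounded. For $i\in E$, the module $X_i$ is a summand of $X_{i+1}$. Hence $X_i$ is closed and $X_{i+1}=X_i\oplus P$. If $i'$ is the next element of $E$, then $X_{i'}=X_i\oplus C_i$, where $C_i$ is the sum of the new $Y_j$. So $C_i$ is a small member of $\Add(P)$. Moreover, $P\cong X_{i+1}/X_i$ embeds purely in $X_{i'}/X_i\cong C_i$.

Let $k=\min E$ and $C=C_k\neq0$. Let $i\in E$. Since $C$ is isomorphic to a summand of $P$, there is a pure embedding $g:C\to C_i$. Consider the pure embedding
\[1\oplus g:\ X_{k'}=X_k\oplus C\longrightarrow X_k\oplus C_i.\]
Its target is in $\mathcal X$ because $C_i\oplus P\cong P$. As $X_{k'}$ is closed, $1\oplus g$ splits, and therefore so does $g$. Thus every $C_i$ has a summand isomorphic to $C$.

Choose $\delta\in E$ with $|E\cap\delta|=\kappa$. Then $X_\delta=X_k\oplus\bigoplus_{i\in E\cap\delta}C_i$ has a summand isomorphic to $C^{(\kappa)}$. By Lemma \ref{smallm}, $C^{(\kappa)}\cong P$ and so $X_\delta\cong F$. Since $X_\delta$ is closed, we are done.
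\end{proof}

\subsection{Large models}
Let $K'$ be the class of modules $A$ such that $A\oplus P\in K$ and $F$ embeds purely in $A$. Note that $F\oplus U\in K'$ for every $U\in\mathcal U$.

\begin{lemma}\label{quot}
Let $A\leq_pA'$ be members of $K'$. Then $A'/A\in\mathcal U$. If moreover $A'/A\in\Add(P)$, then $A$ is a summand of $A'$.
\end{lemma}
\begin{proof}
Let $Z\subseteq A'/A$ be small. Take a small $\A\supseteq Z$ containing $F,P,A,A'$, a pure embedding $F\to A$, and the models $A\oplus P$ and $A'\oplus P$. By Fact \ref{trace}, both $A\cap\A$ and $A'\cap\A$ are in $\mathcal X$ and contain a pure copy of $F$. This copy is a summand by Lemma \ref{closed}, so both modules are isomorphic to $F$ by Lemma \ref{smallm}(1).

By Lemma \ref{closed} again, $A'\cap\A=(A\cap\A)\oplus C$ for some $C$. Then $F\oplus C\cong F$, so $C\in\mathcal U$. The quotient map sends $C$ isomorphically onto $(A'/A)\cap\A$, which is a small pure submodule of $A'/A$ containing $Z$.

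Thus $A'/A$ is a directed union of pure submodules from $\mathcal U$, and so it is in $\mathcal U$. We have also shown that the quotient map has a section over each small submodule of $A'/A$. If $A'/A\in\Add(P)$, then it is a direct sum of small modules by Fact \ref{alg}(2), and the sections over these summands add up to a section over $A'/A$.
\end{proof}

\begin{lemma}\label{add}
$\mathcal U\subseteq\Add(P)$.
\end{lemma}
\begin{proof}
We show $U\in\Add(P)$ by induction on the cardinality of $U\in\mathcal U$. The small case is Lemma \ref{smallm}(2). Otherwise, take a continuous chain of elementary submodels of cardinality less than $\|U\|$ which covers $U$ and whose members contain $F$, $U$ and the model $F\oplus U$. By Fact \ref{trace}, intersecting with them writes $U$ as the union of a continuous pure chain $\{U_i\}_i$ of smaller members of $\mathcal U$. We may add $U_0=0$ at the start.

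Apply Lemma \ref{quot} to $F\oplus U_i\leq_pF\oplus U_{i+1}$. We get $U_{i+1}/U_i\in\mathcal U$, so $U_{i+1}/U_i\in\Add(P)$ by induction. Then $F\oplus U_i$ is a summand of $F\oplus U_{i+1}$, and so $U_i$ is a summand of $U_{i+1}$. Therefore $U\cong\bigoplus_iU_{i+1}/U_i\in\Add(P)$.
\end{proof}

\begin{lemma}\label{free}
If $U\in\Add(P)$ has cardinality $\nu\geq\min\{\lambda,(2^\kappa)^+\}$, then $U\cong P^{(\nu)}$.
\end{lemma}
\begin{proof}
Let $\rho=\min\{\lambda,(2^\kappa)^+\}$. By Fact \ref{alg}(2), $U=\bigoplus_{j<\nu}C_j$ with each $C_j$ a nonzero small member of $\Add(P)$. In particular, $U$ is isomorphic to a summand of $P^{(\nu)}$.

We claim that the sum $D$ of any $\rho$ of the $C_j$ has a summand isomorphic to $P$. If $\rho=(2^\kappa)^+$, then $\kappa$ of these modules are isomorphic to each other, and Lemma \ref{smallm}(2) applies. If $\rho=\lambda$, then $F\oplus D$ is a pure directed union of copies of $F$ and has cardinality $\lambda$. So $F\oplus D\cong F\oplus P^{(\lambda)}$, and Lemma \ref{sums}(2) applies.

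Partitioning $\nu$ into $\nu$ sets of cardinality $\rho$, we see that $U$ has a summand isomorphic to $P^{(\nu)}$. Fact \ref{alg}(3) finishes the proof.
\end{proof}

\begin{theorem}\label{cat}
Assume $\K$ satisfies Hypothesis \ref{hyp2}, and let $\nu\geq\min\{\lambda,\beth_2(\kappa)^+\}$. Then $\K$ is categorical in $\nu$, and its model of cardinality $\nu$ is $F\oplus P^{(\nu)}$.
\end{theorem}
\begin{proof}
We know that $F\oplus P^{(\nu)}\in K$. Let $N\in K$ have cardinality $\nu$.

\underline{Case 1: $\nu\geq\lambda$.} The module $N$ is the directed union of its strong submodels of cardinality $\lambda$, and these are isomorphic to $F\oplus P^{(\lambda)}$. So $N\oplus P\in K$, and we may assume $F\leq_pN$. Thus $F,N\in K'$. By Lemmas \ref{quot} and \ref{add}, $N\cong F\oplus U$ with $U\in\Add(P)$. By Lemma \ref{free}, $U\cong P^{(\nu)}$.

\underline{Case 2: $\beth_2(\kappa)<\nu<\lambda$.} Theorem \ref{uls} gives a nonzero quotient $U$ of $N$ with $N\oplus U^{(\lambda)}\in K$. By categoricity, $N\oplus U^{(\lambda)}\cong F\oplus P^{(\lambda)}$. Lemma \ref{sums}(2) shows that $U\in\Add(P)$, and so $U^{(\lambda)}\cong P^{(\lambda)}$ by Lemma \ref{free}. Hence
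\[N\oplus P^{(\lambda)}\cong F\oplus P^{(\lambda)}.\]
By Fact \ref{alg}(2) and Lemma \ref{sums}(2), $N=X\oplus D$ with $X$ small and $D\in\Add(P)$. By Lemma \ref{free}, $D\cong P^{(\nu)}$. Therefore $X\oplus P^{(\lambda)}\cong F\oplus P^{(\lambda)}$, and Lemma \ref{sums}(1) gives $X\oplus P\cong F$. We conclude that $N\cong X\oplus P\oplus P^{(\nu)}\cong F\oplus P^{(\nu)}$.
\end{proof}

Theorems \ref{uls} and \ref{cat} together give a statement with no further assumptions on the class.

\begin{cor}\label{morley}
An AEC of modules $\K=(K,\leq_p)$ is categorical in some cardinal greater than $\beth_2(\LS(\K))$ if and only if it is categorical in every cardinal greater than $\beth_2(\LS(\K))$.
\end{cor}

We close by showing that both cardinal bounds in Theorem \ref{cat} are optimal.

\begin{example}\label{sharp}\
\begin{enumerate}
\item Let $K_1$ be the class of Theorem \ref{ex1}. Let $K_2$ be the class of nonzero graded modules concentrated in one fixed new degree, with $\pi=\pi_0=\pi_1=0$. No member of either class embeds in a member of the other. So $(K_1\cup K_2,\leq_p)$ is an AEC with L\"owenheim--Skolem number $\kappa$. It is categorical in $\nu\geq\kappa$ exactly when $\nu>\beth_2(\kappa)$. For $\kappa=\aleph_0$ there is such a class of abelian groups: apply Lemma \ref{groups} to $(K_1,\subseteq)$ and add the nonzero groups of exponent $2$.
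\item The groups $(\Z/2\Z)^{(I)}\oplus(\Z/3\Z)^{(J)}$, with $I$ and $J$ infinite, form an AEC with pure embeddings. It is categorical in its L\"owenheim--Skolem number $\aleph_0$ and in no larger cardinal. So the assumption $\lambda>\LS(\K)$ is needed.
\end{enumerate}
\end{example}

\end{document}
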